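\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Eu}{\underline{E}}
\newcommand{\VR}{\mathcal{VR}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\title[Convexity, semihyperbolicity, universal spaces]{Asymptotic convexity, semihyperbolic groups \& universal spaces for proper actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

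\begin{document}

\begin{abstract}
We obtain finite universal spaces for proper actions from two weak convexity conditions, which cover asymptotically CAT(0), coarsely injective, and hierarchically hyperbolic groups. We show that the conclusion fails for semihyperbolic groups, and that being CAT(0) or asymptotically CAT(0) is not a commensurability invariant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Nonpositive curvature is a main source of small models for the \emph{universal space for proper actions} of a discrete group~$G$. This is a $G$-CW complex $\Eu G$ with finite stabilizers in which every finite subgroup has a contractible fixed set. It is \emph{finite} if it has finitely many orbits of cells. A group with a finite $\Eu G$ has finitely many conjugacy classes of finite subgroups, and if it is torsion-free then it has a finite $K(G,1)$.

We ask how much curvature is needed for such a model to exist. Meintrup and Schick~\cite{MS} found one for hyperbolic groups, and Varisco and Zaremsky~\cite{VZ} for the asymptotically CAT(0) groups of Kar~\cite{Kar}. Durham, Minsky, and Sisto~\cite{DMS} later gave colorable hierarchically hyperbolic groups roughly geodesic asymptotically CAT(0) metrics with contractible Vietoris--Rips complexes. All these arguments use strict convexity. We show that it is unnecessary: the two conditions in Definition~\ref{def} below are enough, and they hold for $\ell^1$ and $\ell^\infty$ metrics as well.

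\begin{theorem}\label{main}
Every group that acts geometrically on an asymptotically Jung convex space has a finite universal space for proper actions. This includes all asymptotically CAT(0) groups, all coarsely injective groups, and all hierarchically hyperbolic groups.
\end{theorem}

The model is the Vietoris--Rips complex of an orbit at any large scale (Theorem~\ref{precise}). The class of groups is strictly larger than that of~\cite{VZ}; see Example~\ref{prism}. Hierarchically hyperbolic groups are coarsely injective by Haettel, Hoda, and Petyt~\cite{HHP}. Coarsely injective groups act on injective spaces, which serve as universal spaces~\cite{Lang}, but those actions are only known to be cobounded. We know of no earlier proof of finiteness for either class in full.

The theorem also applies to some word metrics. We deduce that right-angled Artin groups have contractible Vietoris--Rips complexes at all large scales with respect to their standard generators (Corollary~\ref{raag}). This problem is recorded as open in~\cite{HZ}, and it is a case of~\cite[Question~3.8]{VZ}. It had been solved for $\Z^n$~\cite{Virk,Z} and for triangle-free graphs~\cite{LS}; see also~\cite{HZ}, and~\cite{DZ} for affine Coxeter groups. The idea of using a Jung inequality is due to Virk~\cite{Virk}. Zaremsky~\cite[Theorem~3.1]{Z} turned it into a nonequivariant criterion, which needs an extra hypothesis on the set of centers.

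One would like to go on to the semihyperbolic groups of Alonso and Bridson~\cite{AB}, for which convexity is required only up to a multiplicative constant. This is impossible.

\begin{theorem}\label{counter}
There is a virtually torsion-free semihyperbolic group with infinitely many conjugacy classes of subgroups isomorphic to the alternating group~$A_5$. In particular it has no finite universal space for proper actions.
\end{theorem}

Question~3.7 of~\cite{VZ} asks for a quasi-isometry invariant curvature condition that yields a finite $\Eu G$. Theorem~\ref{counter} rules out two natural candidates, namely having a bounded quasi-geodesic combing and having contractible asymptotic cones. The construction of the finite subgroups is that of Leary and Nucinkis~\cite{LN}. What is new is the bicombing.

Our last result settles the invariance questions in~\cite[Remark~1.3]{VZ}. Whether virtually CAT(0) groups are CAT(0) is a long-standing problem, recently recalled in~\cite{AHV}.

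\begin{theorem}\label{virtual}
There is a group that is not asymptotically CAT(0), and hence not CAT(0), but has a CAT(0) subgroup of index two.
\end{theorem}

We do not decide whether all virtually CAT(0) groups have a finite $\Eu G$; see Question~\ref{q}.

\medskip

We finish the introduction with the definitions. An isometric action is \emph{geometric} if it is cobounded and the sets $\{g\mid d(x,gx)\le R\}$ are finite. Balls are closed.

\begin{definition}[asymptotically Jung convex spaces]\label{def}
A metric space $X$ is \emph{asymptotically Jung convex} if there are $\lambda<1$ and a function $\sigma\ge0$ with $\sigma(D)/D\to0$ as $D\to\infty$, such that the following hold for all $D>0$.
\begin{enumerate}[label=(\arabic*)]
\item For all $x,y\in X$ there is $z\in X$ such that
\[
d(z,p)\le\tfrac12\bigl(d(x,p)+d(y,p)\bigr)+\sigma(D)\quad\text{for all }p\in B(x,D)\cap B(y,D).
\]
\item Every finite set of diameter at most $D$ lies in a ball of radius $\lambda D+\sigma(D)$.
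\end{enumerate}
\end{definition}

Condition~(1) is a coarse form of Takahashi's convexity~\cite{T}. Both conditions pass to coarsely dense subsets.

A geodesic space is \emph{asymptotically CAT(0)} if it satisfies the CAT(0) comparison inequality up to an error sublinear in the size of the triangle, or equivalently if its asymptotic cones are CAT(0)~\cite{Kar}. A space is \emph{coarsely injective} if there is $\delta$ such that $\bigcap B(p_i,r_i+\delta)\ne\emptyset$ whenever $d(p_i,p_j)\le r_i+r_j$ for all $i,j$. A group has one of these properties if it acts geometrically on such a space. A finitely generated group is \emph{semihyperbolic} if its elements $x,y$ are joined by an equivariant family of uniform discrete quasi-geodesics $c_{x,y}$, extended by constants, with
\[
d\bigl(c_{x,y}(t),c_{x',y'}(t)\bigr)\le C\bigl(d(x,x')+d(y,y')+1\bigr).
\]

\section{Orbits of finite groups}

Throughout this section $X$ is asymptotically Jung convex and $m\ge1$ is fixed. Our goal is the following statement, which contains all the geometry needed for Theorem~\ref{main}.

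\begin{proposition}\label{deep}
There is $t_0$ with the following property. Let a group $H$ of order at most $m$ act isometrically on $X$. Let $P\subseteq X$ be finite and $H$-invariant, and let $r\colon P\to[t_0,\infty)$ be an $H$-invariant function with $d(p,q)\le\min\{r(p),r(q)\}$ for all $p,q\in P$. Then there is $z\in X$ with $\diam(Hz)\le t_0$ and $d(z,p)<r(p)$ for all $p\in P$.
\end{proposition}

We argue in asymptotic cones. Given scaling factors $D_j\to\infty$, choose $D_j'$ with $D_j'/D_j\to\infty$ and $\sigma(D'_j)/D_j\to0$. Using $D'_j$ in Definition~\ref{def}(1), we see that this condition holds in the cone $Y$ with no error and for all~$p$. By iteration, for $y_1,\dots,y_{2^k}\in Y$ there is $z\in Y$ with
\begin{equation}\label{jensen}
d(z,p)\le2^{-k}\sum_i d(y_i,p)\quad\text{for all }p\in Y.
\end{equation}
The next two lemmas adapt the classical shrinking argument of metric fixed point theory.

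\begin{lemma}\label{shrink}
Let $H$ act isometrically on an asymptotic cone $Y$ of $X$, with $|H|\le m$. For each $z\in Y$ there is $z'\in Y$ such that $\diam(Hz')\le(1-\frac1{2m})\diam(Hz)$ and $d(z',p)\le\max_{h\in H}d(hz,p)$ for all $p\in Y$.
\end{lemma}

\begin{proof}
Choose $k$ with $m\le2^k<2m$, and apply~\eqref{jensen} to a list of points of $Hz$ that contains all of them. This gives the second inequality, and also $d(z',hz)\le(1-2^{-k})\diam(Hz)$ for all $h$. Now take $p=gz'$, with $g\in H$, in the second inequality.
\end{proof}

\begin{lemma}\label{small}
There is $t_1$ such that, whenever $H$ acts isometrically on $X$ and $|H|\le m$, each $z\in X$ is within $6m\diam(Hz)$ of a point whose orbit has diameter at most $t_1$.
\end{lemma}

\begin{proof}
We claim that if $\Delta=\diam(Hz)$ is large enough, then some $z'\in B(z,2\Delta)$ has $\diam(Hz')\le(1-\frac1{3m})\Delta$. Otherwise take counterexamples $(H_j,z_j)$ with $\Delta_j\to\infty$ and all $H_j$ isomorphic to one group $H$. This group acts on the cone with base points $z_j$ and scaling factors $\Delta_j$, and Lemma~\ref{shrink} gives a contradiction. Iterate the claim and sum the geometric series.
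\end{proof}

\begin{proof}[Proof of Proposition~\ref{deep}]
Lemma~\ref{small} handles $P=\emptyset$. Suppose that $(H_j,P_j,r_j)$ is a counterexample for $t_0=j$, with all $H_j$ isomorphic to~$H$. Let $r_j$ attain its minimum $D_j$ at $x_j$, so that $P_j\subseteq B(x_j,D_j)$. Choose $0<\alpha<1$ with $\lambda(1+\alpha)\le1-\alpha$, and put
\[
S_j=\{p\in P_j\mid r_j(p)\le(1+\alpha)D_j\}.
\]
Then $\diam S_j\le(1+\alpha)D_j$. Pass to the cone with base point $x=(x_j)$ and scaling factors $D_j$. The group $H$ acts on it and preserves the limit sets $S\subseteq P\subseteq B(x,1)$. By Definition~\ref{def}(2) there is $c$ with $S\subseteq B(c,1-\alpha)$. In particular $d(c,x)\le1$.

Choose $\theta=2^{-k}\le\alpha/2$ and put $\beta=\theta\alpha$. By~\eqref{jensen} there is $z$ with $d(z,\cdot)\le(1-\theta)d(x,\cdot)+\theta d(c,\cdot)$. Hence
\[
d(z,\cdot)\le1-\beta\ \text{ on }S,\qquad d(z,\cdot)\le1+\theta\le1+\alpha-\beta\ \text{ on }P.
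\]
The bounds $1-\beta$ and $1+\alpha-\beta$ survive the replacement in Lemma~\ref{shrink}, so we may assume $\diam(Hz)<\beta/12m$. Write $z=(z_j)$. For almost all $j$ we have $d(z_j,p)\le r_j(p)-\beta D_j/2$ for every $p\in P_j$, and $\diam(H_jz_j)<\beta D_j/12m$. Lemma~\ref{small} moves $z_j$ by less than $\beta D_j/2$ to a point whose orbit has diameter at most $t_1$. For $j\ge t_1$ this is a contradiction.
\end{proof}

\section{Vietoris--Rips complexes}

As in~\cite{VZ}, we let $\VR_t(X)$ be the realization of the poset of finite nonempty subsets of $X$ of diameter at most~$t$.

\begin{theorem}\label{precise}
Let $G$ act geometrically on an asymptotically Jung convex space $X$, and let $x_0\in X$. Then $\VR_t(Gx_0)$ is a finite model for $\Eu G$ for all sufficiently large~$t$.
\end{theorem}

The filtration by diameter is the one used in~\cite{VZ}, but our links need not have cone points. We add one edge at a time, and we treat its link by adding edges again. Proposition~\ref{deep} shows that this recursion never reaches the empty set.

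\begin{proof}
We may assume $X=Gx_0$. Then balls are finite, the set of distances is closed and discrete, and $\VR_t(X)$ is a finite $G$-CW complex with finite stabilizers. Let $H\le G$ have order at most $m$, and let $t\ge t_0(m)$. We show that $\VR_t(X)^H$ is contractible.

Let $\Omega$ be the set of $H$-orbits of diameter at most $t$. It is nonempty by Proposition~\ref{deep}. The \emph{length} of a pair $e=\{O,O'\}\subseteq\Omega$ is $|e|=\diam(O\cup O')$. The fixed set is the barycentric subdivision of the flag complex $K$ on $\Omega$ whose edges are the pairs of length at most $t$. Well-order the other pairs by an order $\prec$ that refines length. Let $K_e$ be the flag complex obtained from $K$ by adding all edges $e'\prec e$. Let $N(e)$ be the finite set of common neighbors in $K_e$ of the two ends of $e$; it is disjoint from $e$. Write $K_e[W]$ for the full subcomplex on~$W$.

We claim that if $e_1\prec\dots\prec e_k$ and $e_j\subseteq N(e_i)$ for $i<j$, then $K_{e_k}[W]$ is contractible, where $W=\bigcap N(e_i)$.

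First, $W$ is nonempty. Let $P$ be the union of the orbits that occur in the $e_i$, and set $r(p)=|e_i|$ if the orbit of $p$ belongs to $e_i$. Then $d(p,q)\le\min\{r(p),r(q)\}$. Proposition~\ref{deep} gives $O\in\Omega$ that forms a pair of length less than $|e_i|$ with each end of each $e_i$. Thus $O\in W$.

Now induct on $|W|$. Add the missing edges of $K_{e_k}[W]$ in the order $\prec$. When $e$ is added its link is $K_e[W\cap N(e)]$, which is contractible by induction, applied to $e_1,\dots,e_k,e$. Adding an edge with contractible link to a flag complex preserves the homotopy type, and we end with a nonempty simplex. This proves the claim.

The case $k=1$ and transfinite induction show that $K$ is weakly equivalent to the full simplex on $\Omega$. So $K$ is contractible.

It remains to bound $m$. Taking $m=1$, we get a contractible finite $G$-CW complex whose stabilizers have order at most some $N$. By Smith theory every finite $p$-subgroup of $G$ fixes a point of it. So the order of every finite subgroup divides $N!$, and any $t\ge t_0(N!)$ works.
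\end{proof}

Together with~\cite{HHP}, the next proposition completes the proof of Theorem~\ref{main}.

\begin{proposition}
The following spaces are asymptotically Jung convex:
\begin{enumerate}[label=(\roman*)]
\item asymptotically CAT(0) spaces;
\item coarsely injective spaces;
\item vertex sets of CAT(0) cube complexes of finite dimension $n$, with the edge-path metric.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For (1) take the midpoint of $x$ and $y$. For (2) take the midpoint of a pair that realizes the diameter, with $\lambda=\sqrt3/2$.

(ii) For (1) use the balls $B\bigl(p,\frac12(d(x,p)+d(y,p))\bigr)$. For (2) use the balls of radius $D/2$ about the points of the set.

(iii) Let $Q$ be a finite convex subcomplex with set of hyperplanes $\cH$, embedded in $[0,1]^{\cH}$ with the $\ell^1$ metric. We claim that for each $u\in[0,1]^{\cH}$ there is a vertex $z$ of $Q$ with $d(z,p)\le|u-p|+n$ for all vertices $p$ of $Q$.

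Among the points that are at least as close as $u$ to every vertex, choose $u'$ minimizing the sum of the distances to the vertices. Let $J,K$ be disjoint hyperplanes, with coordinates oriented so that no vertex has coordinates $(1,1)$. If $u'_J$ and $u'_K$ were both positive, then lowering them by the same amount would increase no distance and decrease one. Hence one of them vanishes for every such pair, which means that $u'\in Q$. Rounding $u'$ to a vertex proves the claim.

For (1), let $Q$ be the convex hull of $\{x,y\}$, take $u=(x+y)/2$, and replace $p$ by its gate in $Q$.

For (2), let $Q$ be the convex hull of a finite set $S$ of diameter at most $D$. By the minimax theorem there is a probability measure $\nu$ on $S$ with
\[
\min_u\max_{s\in S}|u-s|=\min_u\int|u-s|\,d\nu(s)=\sum_{J\in\cH}p_J,
\]
where $p_J\le\frac12$ is the mass of the half-space of $J$ that misses a median vertex of $\nu$. Let $\mathcal B$ be the family of these half-spaces of mass greater than $\frac13$. Any two of them are nested, disjoint, or crossing. No three are pairwise disjoint and no $n+1$ pairwise cross. By the theorems of Ramsey and Dilworth, $\mathcal B$ contains a chain with at least $|\mathcal B|/k$ members, where $k=k(n)\ge1$.

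Write $\nu$ as the average of probability measures $\nu^+$ and $\nu^-$, where $\nu^-$ vanishes on the members of this chain. Let $p_J^\pm$ be the corresponding masses. Averaging $d$ over $\nu^+\times\nu^-$ gives
\[
D\ge\sum_J\Bigl(2p_J(1-p_J)+\tfrac12(p_J^+-p_J^-)^2\Bigr)
\ge\sum_Jp_J+\frac13\sum_{J\notin\mathcal B}p_J+\frac{2|\mathcal B|}{9k}
\ge\Bigl(1+\frac1{3k}\Bigr)\sum_Jp_J.
\]
Now (2) follows from the claim.
\end{proof}

\begin{corollary}\label{raag}
If $G$ is a finitely generated right-angled Artin or Coxeter group with its standard word metric, then $\VR_t(G)$ is a finite $\Eu G$ for all sufficiently large~$t$.\qed
\end{corollary}

\section{Bestvina--Brady groups}

Let $L$ be a finite flag complex with vertex set $V$, and let $A$ be its right-angled Artin group. The Bestvina--Brady group $B=B_L$ is the kernel of the homomorphism $h\colon A\to\Z$ that sends each generator to $1$~\cite{BB}. We call $L$ \emph{flag-no-square} if it has no induced $4$-cycle. Theorem~\ref{counter} will follow from the next result.

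\begin{proposition}\label{semi}
Let a finite group $F$ act simplicially on a finite contractible flag-no-square complex $L$ of positive dimension. Assume that the fixed set of each subgroup of $F$ is empty or contractible. Then $(B_L\rtimes F)\times\Z^2$ is semihyperbolic.
\end{proposition}

Fix such $L$ and $F$, and put $G=B\rtimes F$. The letter $C$ denotes varying constants that depend only on $L$ and~$F$. For $a\in V$, the \emph{star} $\st(a)$ consists of $a$ and its neighbors. Since $L$ has no squares, two nonadjacent vertices have a clique of common neighbors. It follows that every join of two nonempty subsets of $V$ lies in a star.

Let $X$ be the universal cover of the Salvetti complex, with vertex set $A$ and dimension $n$. We use its $\ell^1$ metric $d$, which is bi-Lipschitz to its CAT(0) metric. The map $h$ extends affinely over cubes to a $G$-invariant height function, and $B$ is the set of vertices of height zero. The elements $ab^{-1}$ with $a,b$ adjacent generate $B$~\cite{DL}. The resulting metric $d_B$ is $G$-invariant, and a bound on $d$ implies a bound on~$d_B$.

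Let $\cE$ be the flag complex on the extension graph of Kim and Koberda~\cite{KK}. Its vertices are the conjugates $u=gag^{-1}$ of the generators, and its simplices are the commuting sets. We call $a$ the \emph{label} of $u$. Let $X_u$ be the convex subcomplex spanned by $gA_{\st(a)}$, which is the union of the axes of $u$. We use the following standard facts.
\begin{itemize}
\item A hyperplane $J$ dual to an edge from $g$ to $ga$ determines $u_J=gag^{-1}$, and its label is $a$. Its carrier lies in $X_{u_J}$. It crosses $X_u$ if and only if $u_J$ commutes with $u$.
\item For a simplex $\tau$ of $\cE$, the set $X_\tau=\bigcap_{u\in\tau}X_u$ is nonempty, and $d(x,X_\tau)\le\sum_{u\in\tau}d(x,X_u)$ for all vertices $x$.
\item For $p\in A$, the vertices $u$ with $p\in X_u$ span a copy $L_p=pLp^{-1}$ of $L$. So simplices of $\cE$ have at most $n$ vertices.
\item Two vertices of $X$ lie in a common $X_u$ if and only if the labels of the hyperplanes separating them lie in a star. We call such a pair a \emph{step}, and write $d_*$ for the metric on $A$ that counts steps.
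\end{itemize}
Simplicial complexes carry the $\ell^1$ metric on barycentric coordinates. Two points at distance $\varepsilon<2$ are within $\varepsilon$ of a point in the common face of their carriers. So Lipschitz estimates can be checked one simplex at a time.

The plan is to follow a geodesic in $X$ and push it to height zero in a direction $\xi\in\cE$. At height $r$, changing $\xi$ costs a factor $r$. We must therefore choose $\xi$ equivariantly and with Lipschitz constant $O(1/r)$. We begin with the push.

\begin{lemma}\label{push}
There is a $G$-map $\Phi\colon X\times\cE\to h^{-1}(0)$ with the following property. Let $x,x'$ be vertices. Suppose that $R\ge|h(x)|$, and that $R\ge d(x,X_u)$ for all $u$ in the supports of $\xi$ and $\xi'$. Then
\[
d\bigl(\Phi(x,\xi),x\bigr)\le CR,\qquad d\bigl(\Phi(x,\xi),\Phi(x',\xi')\bigr)\le Cd(x,x')+CR|\xi-\xi'|.
\]
\end{lemma}

\begin{proof}
Put $\delta=1/2n$ and $\tau_s=\{u\mid\xi_u>s\}$ for $0\le s\le\delta$. Let $y$ be the CAT(0) barycenter of the nearest-point projection of $x$ to $X_{\tau_s}$, where $s$ is uniformly distributed in $[0,\delta]$. By convexity $y\in X_{\tau_\delta}$. This space splits off a factor $\R^{\tau_\delta}$, whose coordinate vectors raise $h$ by one. Let $\bar\xi$ be the probability vector proportional to $\bigl(\max\{\xi_u-\delta,0\}\bigr)_u$, and set $\Phi(x,\xi)=y-h(y)\bar\xi$.

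All the projections involved lie within $CR$ of $x$. So $d(y,x)$ and $|h(y)|$ are at most $CR$, which gives the first estimate. Projections are $1$-Lipschitz, and so are barycenters with respect to the Wasserstein distance $W_1$~\cite{St}. Hence $\Phi$ is $C$-Lipschitz in $x$. If $\xi$ moves by $\varepsilon$ inside a simplex, then $\tau_s$ changes only for a set of $s$ of measure at most $\varepsilon$. So $y$ moves by at most $CR\varepsilon$, and $\bar\xi$ moves by at most $C\varepsilon$. Cutting the segment from $\xi$ to $\xi'$ where $\tau_\delta$ changes gives the second estimate.
\end{proof}

For a finite nonempty set $U$ of vertices of $\cE$, let $U^\perp$ be the set of vertices that commute with all of $U$. Put $\rho_U(x)=\max_{u\in U}d(x,X_u)$. If $U^\perp\ne\emptyset$, define $\kappa(U)=U$ when $U$ is a simplex, and $\kappa(U)=U^\perp$ otherwise.

\begin{lemma}\label{center}
Let $x,y$ be vertices of $X$.
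\begin{enumerate}[label=(\roman*)]
\item If $U$ is not a simplex, then $U^\perp$ is empty or a simplex.
\item If $U\subseteq U'$ and $U'^\perp\ne\emptyset$, then $\kappa(U)\cup\kappa(U')$ is a simplex.
\item If $w\in\kappa(U)$, then $d(x,X_w)\le2\rho_U(x)$.
\item If $U^\perp=\emptyset$, then $d(x,y)\le|U|\bigl(\rho_U(x)+\rho_U(y)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u,u'$ be noncommuting vertices. If $X_u$ and $X_{u'}$ share a vertex, then their common centralizer is conjugate to $A_{\st(a)\cap\st(a')}$ with $a,a'$ nonadjacent, so it is abelian. Otherwise let $J$ be a hyperplane that separates them and whose carrier meets $X_u$. If $w$ commutes with $u$ and $u'$, then the hyperplanes of $w$ cross $X_u$ and $X_{u'}$, and hence cross $J$. So we may replace $u'$ by $u_J$ and use the first case.

(ii) Either the two sets are nested simplices, or they are $U$ and $U'^\perp$, which commute.

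(iii) We may assume that $U$ contains noncommuting $u,u'$. If $J$ separates $x$ from $X_w$, then $u_J$ does not commute with $w$. By (i), $J$ fails to cross one of $X_u$ and $X_{u'}$. Both meet $X_w$, so $J$ separates $x$ from that one.

(iv) Each hyperplane separating $x$ from $y$ fails to cross some $X_u$ with $u\in U$, and so separates $X_u$ from $x$ or from $y$.
\end{proof}

Next we average a bounded list of directions. Put $N=2^{|V|+1}(|V|+1)+1$. For a finite nonempty set $\beta\subseteq\{1,\dots,N\}\times\cE^{(0)}$, let $U(\beta)$ be its projection to $\cE^{(0)}$. Let $\cD$ be the simplicial complex of those $\beta$ for which each set $\{u\mid(l,u)\in\beta\}$ is empty or a simplex, and the vertices of $\bigcup_{u\in U(\beta)}X_u$ have $d_*$-diameter at most $8$. Its dimension is less than $Nn$.

\begin{lemma}\label{average}
There is a Lipschitz $G$-map $\mu\colon\cD\to\cE$ such that $d(x,X_w)\le C\rho_{U(\beta)}(x)$ for every vertex $x$ of $X$, every simplex $\beta$, and every $w$ in the support of a point of $\mu(\beta)$.
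\end{lemma}

\begin{proof}
We define $\mu$ on the simplices $\sigma=(\beta_0\subset\dots\subset\beta_k)$ of the barycentric subdivision, by induction on $k$ and one orbit at a time. Write $U=U(\beta_k)$. We arrange that $\mu|_\sigma$ is $C$-Lipschitz and has image in a subcomplex with at most $C$ vertices. Each such vertex $w$ will satisfy $d(\cdot,X_w)\le C\rho_U$, and $X_w$ will lie within $d_*$-distance $C$ of the $X_u$ with $u\in U$. The constants grow with $k$, which is bounded.

If $U^\perp\ne\emptyset$, send $\beta_i$ to the barycenter of $\kappa(U(\beta_i))$ and extend linearly. Lemma~\ref{center} gives the required properties.

Now assume $U^\perp=\emptyset$, and let $\Gamma\le G$ be the stabilizer of $\sigma$. Fix $u\in U$ and a vertex $q$ that minimizes $\rho_U$ on $X_u$. For any vertex $x$, projecting to $X_u$ shows that $\rho_U(q)\le2\rho_U(x)$. By Lemma~\ref{center}(iv),
\begin{equation}\label{near}
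d(x,\gamma q)\le C\rho_U(x)\quad\text{for all }\gamma\in\Gamma.
\end{equation}
So $\Gamma$ is finite, and it embeds in $F$ because $B$ is torsion-free. Its image fixes a point of $L$, because $\Gamma$ preserves the simplices $\{u\mid(l,u)\in\beta_k\}$. By hypothesis, its image therefore has a contractible fixed set in $L$.

By induction, $\mu(\partial\sigma)$ lies in a subcomplex $K_0$ of bounded size. For each simplex $\tau$ of $K_0$, let $q_\tau$ be the gate of $q$ in $X_\tau$. The points $q_\tau$ and $\gamma q$ are within $C\rho_U(q)$ of $q$ for $d$, and within $C$ of $q$ for $d_*$. Join $q$ to each of them by a path of at most $C$ steps. Taking medians with the endpoints, we may assume that each path lies in the interval between its endpoints. Let $Q$ be the median subalgebra of $A$ generated by the $\Gamma$-translates of these paths, and put $K=\bigcup_{p\in Q}L_p\supseteq K_0$. Finitely generated median algebras are finite, so $|Q|\le C$. Since $Q$ lies in the convex hull of its generators, it lies within $C\rho_U(q)$ of $q$. By~\eqref{near}, $d(\cdot,X_w)\le C\rho_U$ for all vertices $w$ of $K$.

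The median algebra $Q$ is the vertex set of a CAT(0) cube complex $\widehat Q$. The hyperplanes of $X$ that separate the ends of an edge of $\widehat Q$ all induce the same partition of $Q$. This partition separates two generators, and hence two generators that form a step. So each edge of $\widehat Q$ is a step, which gives the required bound on $d_*$. For a cube $c$ of higher dimension, the labels of the hyperplanes separating its vertices form a join, so they too lie in a star.

We claim that $K^\Gamma$ is contractible. Relate a $\Gamma$-invariant cube $c$ of $\widehat Q$ to a $\Gamma$-invariant simplex $\tau$ of $K$ when the vertices of $c$ lie in $X_\tau$. This relation is closed under passing to invariant faces. We check that its fibers are contractible.
\begin{itemize}
\item The cubes related to $\tau$ realize the fixed set of $\Gamma$ in the nonempty convex subcomplex spanned by $Q\cap X_\tau$. This is contractible.
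\item The simplices related to a vertex $p$ realize $L_p^\Gamma$, which we saw is contractible.
\item Let $c$ have positive dimension, a vertex $p$, and label set $\Lambda$. The simplices related to $c$ realize the fixed set in the full subcomplex of $L_p$ on $\{a\mid\Lambda\subseteq\st(a)\}$. This subcomplex is nonempty. It contains $\Lambda$ if $\Lambda$ is a clique, and is a simplex otherwise. In either case the vertices adjacent to all others span a nonempty invariant simplex, onto whose barycenter the subcomplex contracts equivariantly.
\end{itemize}
By Quillen's lemma on closed relations with contractible fibers~\cite[Corollary~1.8]{Q}, $K^\Gamma\simeq\widehat Q^\Gamma$. This proves the claim.

Only finitely many polyhedra $K^\Gamma$ occur up to isometry, and each is a Lipschitz retract of a simplex. So $\mu|_{\partial\sigma}$, which takes values in $K^\Gamma$, extends to a $C$-Lipschitz map $\sigma\to K^\Gamma$.
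\end{proof}

We now construct the path in $X$. Fix $o,g\in B$, and let $\cH$ be the set of hyperplanes separating them. Write $J<K$ if $J$ separates $o$ from $K$. Incomparable hyperplanes cross, so antichains have at most $n$ elements. The ideals of $\cH$ correspond to the vertices in the interval from $o$ to $g$. Define the \emph{time} of $J\in\cH$ by
\[
s(J)=\min\{d_B(o,y)\mid y\in B,\ J\text{ separates }o\text{ from }y\}.
\]
Adjacent points of $B$ are separated by two hyperplanes, and these cross. So $J<K$ implies $s(J)<s(K)$, and at most $n$ hyperplanes have any given time. For an integer $t\ge0$, let $x(t)$ be the vertex given by the ideal $\{s\le t\}$. Then $x(0)=o$, and $x(t)=g$ for $t\ge d_B(o,g)$.

Call two triples $(o,g,t)$ and $(o',g',t')$ \emph{neighbors} if each entry differs by at most one, using $d_B$ for the first two. Then $\cH$ and $\cH'$ agree except for at most four hyperplanes. On the rest, the orders agree and the times differ by at most one. Hence $d(x(t),x'(t'))\le C$.

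\begin{lemma}\label{time}
Let $x=x(t)$ and $r=|h(x)|$. If $t<s(J)<t+r/2$, then some hyperplane $K$ adjacent to $x$ crosses every $J'\le J$ with $s(J')>t$.
\end{lemma}

\begin{proof}
Take a $d_B$-geodesic of length $s(J)$ from $o$ to a point $y_1$ beyond $J$, and let $y_0$ be its point at time $t$. Then $d(y_0,y_1)<r\le d(x,y_0)$. So $x$ is not the median of $x,y_0,y_1$, and some $K$ adjacent to $x$ separates $x$ from both $y_0$ and $y_1$. The hyperplane $J'$ separates $x$ and $y_0$ from $y_1$ and $g$. If $K$ did not cross $J'$, it would separate $x$ from $g$. Then $K\in\cH$ and $s(K)>t$, which is impossible because $K$ would separate $o$ from~$y_0$.
\end{proof}

\begin{lemma}\label{paths}
There are points $z(o,g,t)\in B$, with $z(o,g,0)=o$ and $z(o,g,t)=g$ for $t\ge d_B(o,g)$, such that $z$ is $G$-equivariant up to bounded error and sends neighboring triples to points at distance at most $C$.
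\end{lemma}

\begin{proof}
Write $x=x(t)$ and $r=|h(x)|$, and let $r_0$ be a large constant. If $r<r_0$, put $z=xa^{-h(x)}$ for a fixed $a\in V$. From now on assume $r\ge r_0$. Put $b=r/(30nN)$ and $t_l=t+5lb$ for $1\le l\le N$.

\emph{Step 1: windows.} For $\theta\in[1,2]$, let $S_l(\theta)$ be the set of $J\in\cH$ such that
\begin{enumerate}[label=(\alph*)]
\item more than $(3-\theta)b$ elements of $\cH$ lie above $J$;
\item $s(J)>t_l-\theta b$;
\item $s(J')\le t_l+\theta b$ for all $J'<J$.
\end{enumerate}
Put $U_l(\theta)=\{u_J\mid J\in S_l(\theta)\}$. These sets increase with $\theta$. Each $S_l(\theta)$ is a difference of two ideals, so it is the set of hyperplanes separating two vertices.

It is also nonempty. At least $r$ elements of $\cH$ have time greater than $t$, and at most $n(5N+2)b$ of them have time at most $t_N+2b$. By Dilworth's theorem, at most $n(2b+1)$ elements violate (a). So some $J$ satisfies (a) and $s(J)>t_l+\theta b$. A minimal such $J$ lies in $S_l(\theta)$.

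Let $J\in S_l(\theta)$. The hyperplanes separating $x$ from its carrier are the $J'<J$ with $s(J')>t$, so $d(x,X_{u_J})\le r$ by (c). If there are any, then the carrier of a maximal one meets that of $J$, and by Lemma~\ref{time} this maximal one crosses a hyperplane adjacent to $x$. So all vertices of $X_{u_J}$ are within three steps of $x$.

\emph{Step 2: $U_l(2)^\perp\ne\emptyset$ for some $l$.} Suppose not, and write $S_l=S_l(2)$. Then no label set of an $S_l$ lies in a star. Moreover $S_l\cap S_{l+2}=\emptyset$. Indeed, by (b) and (c), a hyperplane $J$ in the intersection is incomparable with all other members of $S_{l+1}$, so that $u_J\in U_{l+1}(2)^\perp$. Consequently, for $l\le N-2$ the members of $S_l$ have time at most $t_{l+2}-2b$. They thus have smaller times than the members of $S_{l'}$ for $l'\ge l+2$.

By the choice of $N$, there are $|V|+1$ odd indices $l\le N-2$ for which $S_l$ has the same label set $\Lambda$. Fix $J$ in the last of these windows. Since $\Lambda$ is not a join, its complement graph is connected. Hyperplanes in $\cH$ with equal or nonadjacent labels are comparable. So we can follow a path in the complement graph, choosing one hyperplane from each window, to find for each $c\in\Lambda$ a hyperplane $J'<J$ with label $c$ and $s(J')>t$. Lemma~\ref{time} now puts $\Lambda$ in the star of the label of $K$, a contradiction.

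\emph{Step 3: definition of $z$.} If $U_l(\theta)^\perp\ne\emptyset$, let $\alpha_l(\theta)$ be the uniform probability vector on $\{l\}\times\kappa(U_l(\theta))$. Otherwise let it be zero. Put
\[
\alpha=\sum_{l=1}^N\int_1^2\alpha_l(\theta)\,d\theta.
\]
Step~2 gives $|\alpha|\ge1$. By Step~1 and Lemma~\ref{center}, $\alpha/|\alpha|$ is a point of $\cD$, and $d(x,X_w)\le2r$ for all $(l,w)$ in its support. Let $z\in B$ be a point at bounded distance from $\Phi\bigl(x,\mu(\alpha/|\alpha|)\bigr)$. Everything but this last choice is equivariant. In all cases $d(z,x)\le C(r+1)$, so only neighboring triples with $r,r'\ge r_0$ remain to be compared.

\emph{Step 4: neighbors.} We have $|r-r'|\le C$. A hyperplane in a window does not separate $o$ from $o'$, by (b). It does not separate $g$ from $g'$, by (a), since otherwise all hyperplanes above it would do so too. On passing to the primed triple, its time changes by at most one, and the number of hyperplanes above it drops by at most two. Any new hyperplane below it has time at most one. Hence, for some $\varepsilon\le C/r$,
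\[
S_l(\theta-\varepsilon)\subseteq S'_l(\theta)\subseteq S_l(\theta+\varepsilon)\quad\text{for }1+\varepsilon\le\theta\le2-\varepsilon.
\]
As $\theta$ increases, $U_l(\theta)$ is first a growing simplex. After that, $U_l(\theta)^\perp$ is a shrinking simplex or empty. There are at most $2n$ values of $\theta$ at which the simplex in question changes or the first phase ends. Away from the $\varepsilon$-neighborhoods of these values and of the endpoints, the inclusions force $\alpha_l'(\theta)=\alpha_l(\theta)$. Thus $|\alpha-\alpha'|\le C/r$. Lemma~\ref{average} and Lemma~\ref{push}, with $R=Cr$, give $d(z,z')\le C$.
\end{proof}

These paths may pause or turn back. The factor $\Z^2$ corrects this; Bridson~\cite{Br} also uses auxiliary direct factors to improve combings.

\begin{proof}[Proof of Proposition~\ref{semi}]
Join $(o,p,q)$ to $(g,p',q')$ in $B\times\Z^2$ as follows, where $T=d_B(o,g)$ and the $\Z^2$-coordinate moves at unit speed.
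\begin{enumerate}[label=(\arabic*)]
\item Move $p$ to $p'-T$.
\item Raise $q$ to $\max\{q,q'\}+T$.
\item Raise $p'-T$ to $p'$, while the $B$-coordinate follows $z(o,g,\cdot)$.
\item Lower the last coordinate to $q'$.
\end{enumerate}
The lengths of the stages are Lipschitz functions of the endpoints. By Lemma~\ref{paths}, these paths are uniformly Lipschitz and fellow travel.

They are also uniform quasi-geodesics. For two points in equal or consecutive stages, the elapsed time equals their distance in $\Z^2$. Any other two points are at distance at least $T$. Each $\Z$-coordinate turns at most once, with a leg of length $T$ on one side of the turn. So the elapsed time exceeds the distance in $\Z^2$ by at most $4T$.

Finally, the orbit map $G\times\Z^2\to B\times\Z^2$ is an equivariant quasi-isometry. Lift the paths that start at the identity and translate them. This changes the other paths by a bounded amount and makes the family equivariant.
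\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $F=A_5$ act on the $2$-skeleton $K$ of the Poincar\'e dodecahedral space, as in~\cite{FR}. It consists of the complete graph on five vertices and six pentagons. It is acyclic and has fundamental group of order $120$. The group $F$ has no fixed point. Subgroups of order $2$ or $3$ have an arc as fixed set, and the other nontrivial proper subgroups have a single fixed point.

Attach finitely many free orbits of $2$-cells to kill the fundamental group. Then $\pi_2=H_2$ is a free $\Z F$-module, and we kill a basis by free orbits of $3$-cells. The result is contractible, and the nontrivial subgroups have the same fixed sets as before. Replace it by an $F$-homotopy equivalent finite simplicial $3$-complex, and subdivide barycentrically, so that the stabilizer of each simplex fixes it pointwise.

Przytycki and \'Swi\k{a}tkowski~\cite[Proposition~2.13]{PS} make any simplicial $3$-complex flag-no-square by subdividing each simplex according to a fixed model, the models being symmetric on faces. Doing this one orbit at a time gives an $F$-complex $L$ to which Proposition~\ref{semi} applies. So $G\times\Z^2$ is semihyperbolic.

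The rest follows~\cite{LN}. The link of $1$ in $X$ maps equivariantly to $L$, so $F$ fixes no point of it. By convexity $X^F=\{1\}$. For $a\in V$ and $k\in\Z$, the subgroup $a^kFa^{-k}$ of $A\rtimes F$ lies in $G$, and its only fixed point has height $k$. Since $G$ preserves heights, no two of these subgroups are conjugate in $G$, or in $G\times\Z^2$.
\end{proof}

\section{Groups that are not asymptotically CAT(0)}

We use translation lengths as obstructions. Let $G$ act geometrically on an asymptotically CAT(0) space, and put $\|g\|=\lim d(x_0,g^kx_0)/k$. This function is invariant under conjugation. On a subgroup $\Z^r$ it extends to a seminorm on $\R^r$, and subadditivity gives $d(x_0,gx_0)=\|g\|+o(|g|)$. So the associated normed space embeds isometrically in the asymptotic cones based at $x_0$. These are CAT(0), so the seminorm comes from an inner product.

\begin{example}[a coarsely injective group]\label{prism}
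Let $A$ be the right-angled Artin group on the $1$-skeleton of a triangular prism. The maximal cliques $\tau$ are two triangles and three edges. Call the elements $\prod_{v\in\tau}v^{\pm1}$ \emph{diagonals}. Let $G$ be the multiple HNN extension of $A$ that conjugates one diagonal to each of the others.

Give the cube complex of $A$ its $\ell^\infty$ metric, which is injective and measures the longest chain of disjoint separating hyperplanes~\cite{Bow}. Let $\ell$ be the unit-speed axis of a diagonal in the flat of $\tau$. Since $\tau$ is maximal, each hyperplane that misses the flat is disjoint from all its $v$-hyperplanes for some $v\in\tau$. So for every point $p$ we have $d(p,\ell(s))=\max_{v\in\tau}(e_v+|s-s_v|)$ for some constants $e_v,s_v$. Such a maximum again has the form $e+|s-s_0|$, which says that $\ell$ is gated.

Form the tree of spaces for $G$, using $\ell^1$ strips $\R\times[0,1]$ as edge spaces. Gluing injective spaces along gated subsets preserves injectivity~\cite[Theorem~1.1]{Mi}, and the remaining axes stay gated. So finite connected unions of pieces are injective, and hence so is the whole space, since it is proper. Thus Theorem~\ref{main} applies to $G$, and the diagonals are undistorted.

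If $G$ were asymptotically CAT(0), all diagonals would have the same length $c>0$. Averaging over signs gives $\sum_{v\in\tau}\|v\|^2=c^2$ for every $\tau$. The two triangles partition the vertices, and so do the three edges. Hence $2c^2=3c^2$, a contradiction.
\end{example}

\begin{proof}[Proof of Theorem~\ref{virtual}]
Let $D_\infty=\langle z\rangle\rtimes\langle\iota\rangle$ and $W=F(a,b)\times F(c,d)\times D_\infty$, where $F(\cdot,\cdot)$ denotes a free group. Put
\[
G=\langle W,t\mid tat^{-1}=ac,\ t\iota t^{-1}=\iota\rangle.
\]
Then $G=G_0\rtimes\langle\iota\rangle$, where $G_0$ is the HNN extension of $W_0=F(a,b)\times F(c,d)\times\langle z\rangle$ given by $tat^{-1}=ac$.

Let $W_0$ act on the product of the two Cayley trees and $\R$, where $a,b,c,d,z$ translate $\R$ by $1,0,-1,0,1$ respectively. The action is geometric, and $a$ and $ac$ both have translation length $\sqrt2$. So $G_0$ acts geometrically on the CAT(0) tree of spaces obtained by joining their axes with flat strips~\cite[II.11.21]{BH}. Its vertex spaces are convex, so $W$ is undistorted in $G$.

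Suppose that $G$ is asymptotically CAT(0). Let $Y$ be a cone with constant base point and scaling factors $k$. We write its points as sequences in $G$. In $\langle a,c,z\rangle\cong\Z^3$, conjugation by $\iota$ shows that $z$ is orthogonal to $a$. The equality $\|a\|=\|a+c\|$ gives $\langle a,c\rangle<0$.

Consider $P=(a^k)$ and $P'=(ba^k)$. The isometry $b$ takes $P$ to $P'$ and fixes the cone of $\langle c,z\rangle$ pointwise. For small $\eta>0$ we therefore have
\[
d(P,P')\le2\|a+\eta c\|<2\|a\|.
\]
We will show that the geodesic $[P,P']$ meets the cone of $\langle z\rangle$. This gives $d(P,P')=2\|a-\zeta z\|\ge2\|a\|$ for some $\zeta\in\R$, a contradiction.

Let $w\in\{z,c,d\}$ and $\varepsilon>0$. Since $w$ commutes with $a$ and $b$, the isometry $(w^{\lfloor\varepsilon k\rfloor})$ moves $P$ and $P'$ by $O(\varepsilon)$. By convexity it moves each point $y=(y_k)$ of $[P,P']$ by $O(\varepsilon)$.

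No nontrivial power $z^j$ fixes an edge of the Bass--Serre tree. So every path from $y_k$ to $z^jy_k$ in the Cayley graph meets $W$. Letting $\varepsilon\to0$, we see that $y$ lies in the cone of $W$, and we may take $y_k\in W$. Next, the $F(c,d)$-coordinate of $y_k$ is within $O(\varepsilon k)$ of the axes of both $c$ and $d$, and these meet only at the identity. Hence $y$ lies in the cone of $F(a,b)\times\langle z\rangle$, which is bi-Lipschitz to the product of a real tree and a line. The base point of this tree separates the coordinates of $P$ and $P'$. So $[P,P']$ meets the cone of $\langle z\rangle$.
\end{proof}

\begin{question}\label{q}
Does every virtually CAT(0) group have a finite $\Eu G$? By Theorem~\ref{virtual}, this is not a formal consequence of~\cite{VZ}. More generally, is it enough for $G$ to be quasi-isometric to a CAT(0) space?
\end{question}

\begin{question}
Can Definition~\ref{def}(2) be dropped from Theorem~\ref{main}? Can the group in Theorem~\ref{counter} be chosen biautomatic? Our paths depend on the unbounded quantity $|h|$, so we have no reason to expect that they form a regular language.
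\end{question}

\end{document}
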